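\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\TT{\mathcal T}
\def\XX{\mathcal X}
\def\YY{\mathcal Y}
\def\slp{\mathfrak V}
\def\dlp{\mathfrak K}
\def\gun{\mathfrak M}
\def\rem{\mathfrak R}
\def\stp{\mathfrak S}
\def\mon{\mathfrak A}
\def\ten{\mathsf C}
\def\eps{\boldsymbol\varepsilon}
\def\dual#1#2{\langle#1,#2\rangle}
\def\norm#1#2{\|#1\|_{#2}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The Johnson-N\'ed\'elec coupling in elasticity]{Stability threshold and failure of the Johnson-N\'ed\'elec coupling for nonlinear elasticity problems}
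\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{FEM-BEM coupling, elasticity, nonlinearities, instability, G\"unter derivative}
\subjclass[2020]{65N30, 65N12, 65N38, 74S15}

\begin{abstract}
Johnson and N\'ed\'elec proved that their one-equation coupling of FEM and BEM is stable for Laplace problems with a smooth coupling boundary. We show that the analogous statement for elasticity is false, and we determine what replaces it. On smooth boundaries in 2D and 3D, the coupling is quasi-optimal on fine meshes if the monotonicity constant of the interior law exceeds an explicit threshold. The threshold is of order $(1-2\nu)^2$, where $\nu$ is the exterior Poisson ratio, and in 2D it is exact. On every polygon, polyhedron, or smooth boundary, lowest-order elements on regularly refined meshes are unstable for all sufficiently soft interior materials. On smooth curves, no shape-regular meshes and no fixed polynomial degree give stability for all materials. For Hencky materials, both discrete uniqueness and C\'ea's lemma can fail.
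\end{abstract}

\maketitle

\section{Introduction \& overview}

A nonlinear elastic body in an unbounded linear medium is naturally discretized by finite elements (FEM) inside and boundary elements (BEM) outside. The simplest coupling goes back to Zienkiewicz, Kelly \& Bettess~\cite{zkb} and needs only the simple-layer operator $\slp$ and the double-layer operator $\dlp$. In 1980, Johnson \& N\'ed\'elec~\cite{jn} proved its stability on fine meshes for Laplace problems with a smooth coupling boundary. Their argument rests on the compactness of $\dlp$ and needs no relation between the interior and the exterior material.

In elasticity, $\dlp$ is not compact even on a circle. Wendland~\cite{wendland} obtained stability by taking the boundary element mesh sufficiently fine relative to the finite element mesh. Bielak \& MacCamy~\cite{bmc} worked with the pseudo-stress. Costabel~\cite{costabel} and Han~\cite{han} introduced the symmetric coupling, which is stable for all materials but involves the hypersingular operator.

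In 2009, Sayas~\cite{sayas} removed the compactness argument. His result was extended to variable and nonlinear diffusion in~\cite{s11,os,affkmp,ferrari} and to linear elasticity in~\cite{ghs,s13}. Feischl, F\"uhrer, Karkulik \& Praetorius~\cite{ffkp} treated nonlinear elasticity on polyhedra. They proved unique solvability and quasi-optimality under the condition
\begin{align}\label{eq:old}
 2c_{\rm mon}>c_\dlp(3\lambda+2\mu),
\end{align}
where $c_{\rm mon}$ is the monotonicity constant of the interior law, $\lambda,\mu$ are the exterior Lam\'e constants, and $1/2\le c_\dlp<1$. All these extensions require that the interior material is not too soft. The continuous problem needs no such condition. As~\cite{ffkp} points out, the loss of ellipticity found in~\cite{os} does not imply instability, and the Laplace experiments of~\cite{affkmp} indicate unique solvability beyond it. To our knowledge, it has remained open whether the coupling needs any material condition in elasticity, even on smooth boundaries.

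We show that it does. Our contributions are the following.
\begin{itemize}
\item On smooth boundaries in 2D and 3D, we prove quasi-optimality on fine meshes for all nonlinear laws above an explicit threshold $\alpha_*$ (Theorem~\ref{thm:stable}). In 2D, every isotropic material below $\alpha_*$ is unstable on suitable shape-regular, quasi-uniform meshes (Theorem~\ref{thm:sharp}). If both materials have Poisson ratio $0.3$, the critical ratio of the Young moduli is $4/(7+\sqrt{53})^2\approx1/51$.
\item On every polygon, polyhedron, or smooth boundary, regular refinement of any initial mesh makes the lowest-order method unstable for a whole interval $(0,\alpha_0)$ of stiffness ratios (Theorem~\ref{thm:interval}).
\item On every smooth curve, for every shape-regular sequence of meshes and every fixed degree, some isotropic interior material is unstable (Theorem~\ref{thm:allmeshes}).
\item For Hencky materials, the discrete problem with zero data can have a number of solutions that grows at least linearly with the number of boundary elements (Theorem~\ref{thm:spurious}). C\'ea's lemma can fail even if both sides have the same elastic constants at small strains (Theorem~\ref{thm:hencky}).
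\end{itemize}
We do not decide the borderline case $\alpha=\alpha_*$. In 3D, we show that $\alpha_*$ has the correct order in $1-2\nu$, but not that it is exact.

All results come from one observation. By Kupradze's classical pseudo-stress identity~\cite{kupradze}, the non-compact part of $\dlp$ is a multiple of $\slp\gun$, where $\gun$ is the tangential G\"unter derivative. This derivative maps discrete displacements to discrete tractions, so the method reproduces it exactly. The positive part of the exterior energy, however, is only seen through a projection. Near the sawtooth mode, the projected positive part vanishes to second order, while the G\"unter term vanishes to first order and changes sign. The discrete exterior energy is therefore indefinite. The sign change is the effect known as fermion doubling in lattice field theory~\cite{nn}. It needs no corners, and it has no influence on the Laplace coupling. For explicit instabilities of standard finite elements in a different setting, see~\cite{ho}.

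Section~\ref{sec:model} fixes the setting. Section~\ref{sec:stable} proves stability above the threshold. Section~\ref{sec:lattice} treats regularly refined meshes and the sharpness of the threshold. Section~\ref{sec:all} treats arbitrary meshes and degrees. The Appendix contains the computation behind the splitting of $\dlp$.

\section{Model problem}\label{sec:model}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain with connected boundary $\Gamma$ and outer normal $n$. Smooth means $C^\infty$.

\subsection{Notation}
Displacements and tractions have $d$ components, which we suppress in the notation of spaces. We write $\norm\cdot1$ and $\norm\cdot{\pm1/2}$ for the norms of $H^1(\Omega)$ and $H^{\pm1/2}(\Gamma)$, and we set $\HH:=H^1(\Omega)\times H^{-1/2}(\Gamma)$. The brackets $\dual\cdot\cdot_\Omega$ and $\dual\cdot\cdot_\Gamma$ extend the $L^2$ products. The strain is $\eps(u):=(\nabla u+\nabla u^T)/2$.

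\subsection{Linear elasticity}
An \emph{elasticity tensor} is a symmetric positive definite linear map $\ten$ on symmetric matrices. It is isotropic if $\ten\eps=\lambda(\tr\eps)I+2\mu\eps$ with $\mu>0$ and $d\lambda+2\mu>0$. From now on, $\lambda,\mu$ are the exterior Lam\'e constants, and
\begin{align}\label{eq:constants}
 m:=\frac{2\mu(\lambda+2\mu)}{\lambda+3\mu},\qquad
 r:=\frac{\mu}{\lambda+2\mu}=\frac{1-2\nu}{2-2\nu},\qquad \kappa:=mr .
\end{align}
Here, $\nu=\lambda/(2\lambda+2\mu)$ is the Poisson ratio. Note that $\mu<m<2\mu$ and $0<r<1$. For a second isotropic tensor $\ten_i$ with Lam\'e constants $\lambda_i,\mu_i$, we define $m_i,r_i,\kappa_i$ in the same way.

\subsection{Boundary integral operators}
The operators $\slp:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ and $\dlp:H^{1/2}(\Gamma)\to H^{1/2}(\Gamma)$ refer to the exterior material; see~\cite{hw}. The operator $\slp$ is symmetric and elliptic, where for $d=2$ we assume as usual that $\Omega$ is suitably scaled. By~\cite{sw}, the norm $c_\dlp$ of $\frac12+\dlp$ with respect to the inner product induced by $\slp^{-1}$ is less than one. Hence $\frac12-\dlp$ is invertible, and the exterior Steklov-Poincar\'e operator
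\[
 \stp:=\slp^{-1}(\tfrac12-\dlp)
\]
is elliptic. The G\"unter derivative $(\gun u)_j:=\sum_k(n_k\partial_j-n_j\partial_k)u_k$ involves only tangential derivatives. It is symmetric and bounded from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$, because
\begin{align}\label{eq:null}
 \dual{\gun u}v_\Gamma=\int_\Omega\nabla u:\nabla v^T-\dive u\,\dive v\,dx .
\end{align}
The next lemma is classical~\cite{kupradze}. We verify its constants in the Appendix.

\begin{lemma}\label{lem:split}
We have $\dlp=\kappa\slp\gun+\rem$, where $\rem$ has the kernel
\begin{align}\label{eq:kernel}
 \frac{(x-y)\cdot n_y}{\omega_d|x-y|^d}\Big(\frac{2\mu}{\lambda+3\mu}I+\frac{d(\lambda+\mu)}{\lambda+3\mu}\frac{(x-y)\otimes(x-y)}{|x-y|^2}\Big)
\end{align}
with $\omega_2=2\pi$ and $\omega_3=4\pi$. Where $\Gamma$ is smooth, $\rem$ is a pseudodifferential operator of order $-1$, and $\slp$ and $\gun$ have the principal symbols
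\begin{align}\label{eq:symbols}
 \widehat\slp(\zeta)=\frac{\Pi}{2m|\zeta|}+\frac{I-\Pi}{2\mu|\zeta|},\qquad
 \widehat\gun(\zeta)=i(\zeta\otimes n-n\otimes\zeta).
\end{align}
Here, $\zeta$ is tangential and $\Pi$ is the orthogonal projection onto the span of $\zeta$ and $n$. In particular, $\widehat\gun(\zeta)^2=|\zeta|^2\Pi$.
\end{lemma}

\subsection{Nonlinear transmission problem}
The interior law $\mon$ is a Lipschitz continuous and strongly monotone map on symmetric matrices. An example is the Hencky law
\begin{align}\label{eq:hencky}
 \mon\eps=K(\tr\eps)I+2\widetilde\mu(|\eps^D|^2)\eps^D,\qquad \eps^D:=\eps-\tfrac1d(\tr\eps)I,
\end{align}
with bulk modulus $K>0$ and a suitable function $\widetilde\mu$. The data are a volume force $f\in L^2(\Omega)$ and the jumps $u_0\in H^{1/2}(\Gamma)$ and $\phi_0\in H^{-1/2}(\Gamma)$ of displacement and traction. The Johnson-N\'ed\'elec formulation seeks $(u,\phi)\in\HH$ with
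\begin{align}\label{eq:jn}
 b((u,\phi),(v,\psi))=\dual fv_\Omega+\dual{\phi_0}v_\Gamma+\dual\psi{(\tfrac12-\dlp)u_0}_\Gamma
\end{align}
for all $(v,\psi)\in\HH$, where
\[
 b((u,\phi),(v,\psi)):=\dual{\mon\eps(u)}{\eps(v)}_\Omega-\dual\phi v_\Gamma+\dual\psi{(\tfrac12-\dlp)u+\slp\phi}_\Gamma .
\]
See~\cite{ffkp} for the derivation and the behavior at infinity. Eliminating $\phi=-\stp(u-u_0)$ leaves an equation for $u$ that is strongly monotone by Korn's inequality. Thus~\eqref{eq:jn} is well-posed for every such $\mon$, and for every right-hand side in $\HH^*$.

\subsection{Discretization}
We consider a sequence of finite-dimensional spaces $\HH_h=\XX_h\times\YY_h\subset\HH$, indexed by the mesh-size $h\to0$. The \emph{standard spaces of degree $p\ge1$} live on uniformly shape-regular conforming triangulations. The space $\XX_h$ consists of the continuous piecewise polynomials of degree $p$. The space $\YY_h$ consists of all piecewise polynomials of degree $p-1$ on the induced boundary mesh.

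If $\Gamma$ is smooth, meshes and spaces are transported from a polyhedron by a fixed bi-Lipschitz map that is a smooth diffeomorphism on each element of a fixed coarse mesh. For $d=2$, we take this map with constant speed on each boundary edge, so that the boundary functions are piecewise polynomials in arc length.

The standard spaces satisfy
\begin{align}\label{eq:spaces}
 \dist(x,\HH_h)\to0\quad\text{for all }x\in\HH,\qquad
 \sup_{v\in\XX_h\setminus\{0\}}\ \inf_{\psi\in\YY_h}\frac{\norm{\gun v-\psi}{-1/2}}{\norm v1}\to0 .
\end{align}
Indeed, $\gun\XX_h\subseteq\YY_h$ on polyhedra and for $d=2$. On a curved surface element $E$, the function $\gun v$ is a sum of polynomials of degree $p-1$ multiplied by fixed smooth coefficients. Freezing these coefficients causes an $L^2(E)$ error of at most $Ch_E\norm{\nabla_\Gamma v}{L^2(E)}$. By scaling, the total error is at most $Ch^{1/2}\norm v1$.

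Let $P_h$ be the projection onto $\YY_h$ that is orthogonal for $\dual\cdot{\slp\,\cdot}_\Gamma$, and set $\stp_h:=P_h\stp$. The Galerkin discretization of~\eqref{eq:jn} is equivalent to $\phi_h=-\stp_h(u_h-u_0)$ and
\begin{align}\label{eq:schur}
 \dual{\mon\eps(u_h)}{\eps(v)}_\Omega+\dual{\stp_h(u_h-u_0)}v_\Gamma=\dual fv_\Omega+\dual{\phi_0}v_\Gamma\quad\text{for all }v\in\XX_h .
\end{align}
The operator $\stp_h^0:=\frac12P_h\slp^{-1}-\kappa\gun$ is symmetric and satisfies
\begin{align}\label{eq:S0}
 \dual{\stp_h^0w}w_\Gamma=\max_{\psi\in\YY_h}\Big(\dual\psi w_\Gamma-\tfrac12\dual\psi{\slp\psi}_\Gamma\Big)-\kappa\dual{\gun w}w_\Gamma .
\end{align}
Lemma~\ref{lem:split} gives
\begin{align}\label{eq:difference}
 \stp_h-\stp_h^0=\kappa(I-P_h)\gun-P_h\slp^{-1}\rem .
\end{align}
If $\Gamma$ is smooth, $\rem$ is compact. Under~\eqref{eq:spaces}, we then obtain
\begin{align}\label{eq:weaklynull}
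 \norm{(\stp_h-\stp_h^0)w_h}{-1/2}\to0\quad\text{whenever }w_h\in\XX_h\text{ and }w_h\rightharpoonup0\text{ in }H^1(\Omega).
\end{align}

For a linear law $\mon=\ten$, stability is measured by
\[
 \beta_h(\ten):=\inf_{x\in\HH_h\setminus\{0\}}\ \sup_{y\in\HH_h\setminus\{0\}}\frac{b(x,y)}{\norm x\HH\norm y\HH}.
\]
The one-equation Bielak-MacCamy coupling has the transposed matrix~\cite[Section~5]{ffkp}, and hence the same constant. Instability means actual divergence in the following sense.

\begin{lemma}\label{lem:divergence}
Suppose that $\liminf_{h\to0}\beta_h(\ten)=0$ for standard spaces. Then either infinitely many Galerkin matrices are singular, or there is a fixed $\phi_0$ such that the Galerkin solutions for the data $(f,u_0,\phi_0)=(0,0,\phi_0)$ are unbounded in $\HH$.
\end{lemma}

\begin{proof}
Otherwise, the uniform boundedness principle bounds these solutions by $C\norm{\phi_0}{-1/2}$ for small $h$. Let $F\in\HH_h^*$. Two uniformly elliptic problems provide $z\in\XX_h\cap H^1_0(\Omega)$ and $\chi\in\YY_h$, bounded by $C\|F\|$, such that $F-b((z,\chi),\cdot)$ vanishes on $(\XX_h\cap H_0^1(\Omega))\times\YY_h$. Discrete traces have uniformly bounded liftings~\cite{sz}. By the Hahn-Banach theorem, the remaining functional is therefore $\dual{\phi_0}v_\Gamma$ for some $\phi_0$ with $\norm{\phi_0}{-1/2}\le C\|F\|$. Thus the inverse Galerkin operators are uniformly bounded, a contradiction.
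\end{proof}

\section{Stability above the threshold}\label{sec:stable}

We measure the monotonicity of $\mon$ against an arbitrary isotropic tensor $\ten_i$, i.e.,
\begin{align}\label{eq:mono}
 (\mon\eps-\mon\eps'):(\eps-\eps')\ge\alpha\,\ten_i(\eps-\eps'):(\eps-\eps')
\end{align}
for all symmetric $\eps,\eps'$. We write $a(u,v):=\dual{\ten_i\eps(u)}{\eps(v)}_\Omega$.

\subsection{Main result}
The threshold is
\begin{align}\label{eq:threshold}
 \alpha_*:=\frac m{m_i}\,\tau_*^2,\qquad\text{where}\quad\tau_*:=\frac r{1+\sqrt{1+rr_i}} .
\end{align}

\begin{theorem}\label{thm:stable}
Let $d\in\{2,3\}$, let $\Gamma$ be smooth, and let the spaces satisfy~\eqref{eq:spaces}. Suppose that~\eqref{eq:mono} holds with $\alpha>\alpha_*$. Then there are $h_0,C>0$, independent of the data, such that for $h\le h_0$ the Galerkin problem has a unique solution, and
\begin{align}\label{eq:cea}
 \norm{(u,\phi)-(u_h,\phi_h)}\HH\le C\min_{y\in\HH_h}\norm{(u,\phi)-y}\HH .
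\end{align}
\end{theorem}

\subsection{Auxiliary results}
Since $r_i\tau_*^2+2\tau_*=r$, the threshold satisfies
\begin{align}\label{eq:identities}
 \alpha_*m_i=m\tau_*^2\quad\text{and}\quad\kappa-\alpha_*\kappa_i=2m\tau_* .
\end{align}

\begin{lemma}\label{lem:coercive}
Let $\Gamma$ be smooth, assume~\eqref{eq:spaces}, and let $\alpha>\alpha_*$. Then there are $h_0,c>0$ with
\[
 \alpha\,a(w,w)+\dual{\stp_hw}w_\Gamma\ge c\norm w1^2\quad\text{for all }w\in\XX_h\text{ and }h\le h_0 .
\]
\end{lemma}

\begin{proof}
Set $q(w):=2m\dual{\gun w}{\slp\gun w}_\Gamma$ and $g(w):=\dual{\gun w}w_\Gamma$.

\textbf{Step 1} (\emph{Interior energy}). Let $\stp_i$ be the interior Dirichlet-to-Neumann map of $\ten_i$, so that $a(w,w)\ge\dual{\stp_iw}w_\Gamma$. It satisfies $\slp_i\stp_i=\frac12+\dlp_i$ with the integral operators of $\ten_i$. By Lemma~\ref{lem:split}, its principal symbol is
\begin{align}\label{eq:Si}
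 m_i|\zeta|\Pi+\mu_i|\zeta|(I-\Pi)+\kappa_i\widehat\gun(\zeta).
\end{align}
The operator $2m\gun\slp\gun$ has the principal symbol $|\zeta|\Pi$. Therefore $\stp_i-2mm_i\gun\slp\gun-\kappa_i\gun$ has the principal symbol $\mu_i|\zeta|(I-\Pi)$, which is the square of a smooth Hermitian symbol. Up to an operator of order zero, this operator is thus of the form $B^*B$. It follows that
\begin{align}\label{eq:interior}
 a(w,w)\ge m_i\,q(w)+\kappa_i\,g(w)-C\norm w{L^2(\Gamma)}^2 .
\end{align}

\textbf{Step 2} (\emph{Weakly null sequences}). Let $y_h\in\XX_h$ with $y_h\rightharpoonup0$. We insert $\psi=2m\tau_*P_h\gun y_h$ in~\eqref{eq:S0}. By~\eqref{eq:spaces} and~\eqref{eq:weaklynull},
\[
 \dual{\stp_hy_h}{y_h}_\Gamma\ge(2m\tau_*-\kappa)\,g(y_h)-m\tau_*^2\,q(y_h)-o(1).
\]
Add $\alpha_*$ times~\eqref{eq:interior}. By~\eqref{eq:identities}, all terms with $q$ and $g$ cancel. Since $y_h\to0$ in $L^2(\Gamma)$, we get
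\begin{align}\label{eq:garding}
 \alpha_*\,a(y_h,y_h)+\dual{\stp_hy_h}{y_h}_\Gamma\ge-o(1).
\end{align}

\textbf{Step 3} (\emph{Conclusion}). If the lemma fails, then along a subsequence there are $w_h\in\XX_h$ with $\norm{w_h}1=1$, $w_h\rightharpoonup w$, and $\alpha\,a(w_h,w_h)+\dual{\stp_hw_h}{w_h}_\Gamma\le o(1)$. Write $w_h=z_h+y_h$ with $z_h\in\XX_h$ and $z_h\to w$ strongly, so that $y_h\rightharpoonup0$. Both $P_h$ and its adjoint $\slp P_h\slp^{-1}$ converge strongly to the identity. Hence the mixed terms in $z_h$ and $y_h$ tend to zero, and~\eqref{eq:garding} yields
\[
 \alpha\,a(w,w)+\dual{\stp w}w_\Gamma+(\alpha-\alpha_*)\,a(y_h,y_h)\le o(1).
\]
As $\stp$ is elliptic, this shows $w=0$ and $a(y_h,y_h)\to0$. Korn's second inequality and Rellich's theorem give $\norm{y_h}1\to0$, which contradicts $\norm{w_h}1=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
By~\eqref{eq:mono} and Lemma~\ref{lem:coercive}, the operator in~\eqref{eq:schur} is Lipschitz continuous and strongly monotone on $\XX_h$, uniformly for $h\le h_0$. Hence~\eqref{eq:schur} has a unique solution.

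Let $x,y\in\HH_h$, put $(w,\chi):=x-y$, and let $F:=b(x,\cdot)-b(y,\cdot)\in\HH_h^*$. Testing with $(0,\psi)$ shows $\norm{\chi+\stp_hw}{-1/2}\le C\|F\|$. Testing with $(w,0)$ and using Lemma~\ref{lem:coercive} then shows $\norm w1\le C\|F\|$. Thus $\norm{x-y}\HH\le C\|F\|$. For $x=(u_h,\phi_h)$, we have $F=b((u,\phi),\cdot)-b(y,\cdot)$ on $\HH_h$. Lipschitz continuity of $b$ and the triangle inequality give~\eqref{eq:cea}.\qed

\begin{remark}
The choice $\lambda_i=0$, $\mu_i=1/2$ gives $\alpha=c_{\rm mon}$. For $\nu=0.3$, Theorem~\ref{thm:stable} then applies if $c_{\rm mon}\ge0.045\,\mu$, while~\eqref{eq:old} requires more than $1.6\,\mu$. On the other hand,~\eqref{eq:old} also covers polyhedra and coarse meshes.
\end{remark}

\section{Instability on regularly refined meshes}\label{sec:lattice}

In this section, $p=1$. A \emph{lattice mesh} is a conforming triangulation $\TT$ of the half-space $\R^d_-:=\{x_d<0\}$ with three properties: its elements are translates of finitely many simplices, it is invariant under a lattice $\Lambda\subset\R^{d-1}$, and its set of boundary vertices is $\Lambda$. For $d=3$, the boundary mesh is then a linear image of the square grid with parallel diagonals.

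We say that the spaces $\HH_h$ are \emph{modelled on} $\TT$ if, in a fixed smooth chart $\Theta$ that maps a neighborhood of $0$ in $\overline{\R^d_-}$ onto a neighborhood of a boundary point in $\overline\Omega$, they coincide with the standard spaces on $h\TT$. We require $D\Theta(0)=I$, after a rotation of $\Omega$. Regular refinement of any initial mesh (red refinement in 2D, Freudenthal's refinement~\cite{bey} in 3D) has this property. To see it, take a dyadic point in the interior of a boundary face of the initial mesh, and normalize the chart by a linear map.

\subsection{Main results}

\begin{theorem}\label{thm:interval}
Let $d\in\{2,3\}$, let $\ten$ be an elasticity tensor, and let $\TT$ be a lattice mesh. There is a number $\alpha_0=\alpha_0(\TT,\ten)\ge c_\TT\,mr^2/|\ten|$, with $c_\TT>0$ depending only on $\TT$, such that all spaces modelled on $\TT$ satisfy
\[
 \lim_{h\to0}\beta_h(\alpha\ten)=0\quad\text{for every }0<\alpha<\alpha_0 .
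\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d=2$, let $\Gamma$ be smooth or polygonal, and let $0<\alpha<\alpha_*$. Then there are shape-regular, quasi-uniform meshes on which the lowest-order standard spaces satisfy $\beta_h(\alpha\ten_i)\to0$.
\end{theorem}

\begin{theorem}\label{thm:hencky}
Let $\Omega$ be a polygon and $0<\delta<1$. There are a smooth, strongly monotone, Lipschitz continuous Hencky law~\eqref{eq:hencky} with
\[
 K=\lambda+\mu,\qquad\widetilde\mu=\mu\ \text{near }0,\qquad(1-\delta)\mu\le\widetilde\mu\le\mu,
\]
and shape-regular, quasi-uniform meshes with the following property. For every $C$ and all sufficiently small $h$, there are data for which no Galerkin solution satisfies~\eqref{eq:cea}.
\end{theorem}

\subsection{The half-space problem}
We now use complex-valued fields and sesquilinear forms. This does not change $\beta_h$. Let $\Lambda^*$ be the lattice of all $k$ with $k\cdot\Lambda\subseteq2\pi\Z$. The set $\Xi:=(\R^{d-1}/\Lambda^*)\setminus\{0\}$ is connected. For $\xi\in\Xi$, a function is \emph{$\xi$-periodic} if $U(x+\ell)=e^{i\xi\cdot\ell}U(x)$ for all $\ell\in\Lambda$. Let $Q$ be a cell of $\Lambda$ and $Z:=Q\times(-\infty,0)$.

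Let $\XX(\xi)$ consist of the $\xi$-periodic continuous piecewise affine fields on $\TT$ with finite $H^1(Z)$ norm. Let $\YY(\xi)$ consist of the $\xi$-periodic piecewise constant fields on the boundary. The trace of $U\in\XX(\xi)$ is $c\varphi_\xi$, where $c\in\C^d$ and $\varphi_\xi$ interpolates $e^{i\xi\cdot x}$ on $\Lambda$.

No nonzero rigid motion is $\xi$-periodic. Korn's inequality on slabs of unit height therefore gives $\norm U{H^1(Z)}\le C\norm{\eps(U)}{L^2(Z)}$, locally uniformly in $\xi\in\Xi$. The symbols~\eqref{eq:symbols} with $n=e_d$ define multipliers $\slp_0$, $\gun_0$, and $\dlp_0:=\kappa\slp_0\gun_0$ on Fourier series with frequencies in $\xi+\Lambda^*$. Note that
\[
 \gun_0U=(\nabla'U_d,-\dive'U')\in\YY(\xi)\quad\text{for }U=(U',U_d)\in\XX(\xi).
\]
Define two Hermitian forms on $\C^d$ by
\begin{align*}
 z_\xi(c)&:=\min\big\{\dual{\ten\eps(U)}{\eps(U)}_Z:\ U\in\XX(\xi)\text{ has the trace }c\varphi_\xi\big\},\\
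 s_\xi(c)&:=\max_{\Psi\in\YY(\xi)}\Big(\re\dual\Psi{c\varphi_\xi}_Q-\tfrac12\dual{\slp_0\Psi}\Psi_Q\Big)-\kappa\dual{\gun_0(c\varphi_\xi)}{c\varphi_\xi}_Q .
\end{align*}
The form $z_\xi$ is positive definite. It is continuous in $\xi$, since multiplying the nodal values by $e^{i(\xi'-\xi)\cdot x}$ maps $\XX(\xi)$ onto $\XX(\xi')$ and changes $U|_Z$ by at most $C|\xi'-\xi|\,\norm U{H^1(Z)}$. The form $s_\xi$ is continuous as well, since $\YY(\xi)$ has finite dimension and the Fourier series converge locally uniformly in $\xi$. We set
\begin{align}\label{eq:alpha0}
 \alpha(\xi):=\max_{c\ne0}\frac{-s_\xi(c)}{z_\xi(c)},\qquad\alpha_0(\TT,\ten):=\sup_{\xi\in\Xi}\alpha(\xi).
\end{align}

\begin{lemma}\label{lem:bloch}
We have $\alpha_0\ge c_\TT mr^2/|\ten|$. For each $0<\alpha<\alpha_0$, there are $\xi\in\Xi$, a nonzero $U\in\XX(\xi)$, and $\Phi\in\YY(\xi)$ such that
\begin{itemize}
\item[(i)] $\alpha\dual{\ten\eps(U)}{\eps(W)}_{\R^d_-}=\dual\Phi W_{\R^{d-1}}$ for all compactly supported continuous piecewise affine $W$ on $\TT$;
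\item[(ii)] $H:=(\frac12-\dlp_0)U+\slp_0\Phi$ has mean zero on every boundary element.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1} (\emph{Sign change}). Define $j(\xi)$ by $\int_Q\nabla'\varphi_\xi\,\overline{\varphi_\xi}=i\,j(\xi)$. We compute $j$ in coordinates in which $\Lambda=\Z^{d-1}$ and, for $d=3$, the diagonals have direction $(1,1)$. This changes $j$ by an invertible linear map. The vector $j$ is real, and
\[
 j=\sin\xi\quad(d=2),\qquad j_1=\tfrac13\big(2\sin\xi_1-\sin\xi_2+\sin(\xi_1+\xi_2)\big)\quad(d=3).
\]
Let $\xi_0:=\pi$ for $d=2$ and $\xi_0:=(2\pi/3,2\pi/3)$ for $d=3$. The values of $\varphi_{\xi_0}$ at the vertices of any boundary element sum to zero. Hence $c\varphi_{\xi_0}$ is orthogonal to $\YY(\xi_0)$, which contains $\gun_0(c\varphi_{\xi_0})$. This gives $s_{\xi_0}=0$ and $\alpha(\xi_0)=0$.

Let $\xi=\xi_0+\eta e_1$ with small $\eta>0$. The derivative of $j_1$ at $\xi_0$ in direction $e_1$ is $-1$ for $d=2$ and $-1/2$ for $d=3$. Thus $|j(\xi)|\ge c_1\eta$. For $c=(j/|j|,-i)$, we have $\dual{\gun_0(c\varphi_\xi)}{c\varphi_\xi}_Q=2|j|$. The element means of $\varphi_\xi$ are $O(\eta)$, and $\widehat\slp(\zeta)\ge(2m|\zeta|)^{-1}I$. So the maximum in $s_\xi(c)$ is at most $C_1m\eta^2$, and
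\[
 -s_\xi(c)\ge m\,(2c_1r\eta-C_1\eta^2),\qquad z_\xi(c)\le C_2|\ten|,
\]
with constants depending only on $\TT$. Taking $\eta$ to be a small multiple of $r$ proves the lower bound for $\alpha_0$.

\textbf{Step 2} (\emph{Null vector}). Since $\alpha(\cdot)$ is continuous on the connected set $\Xi$, there is a $\xi$ with $\alpha(\xi)=\alpha$. Then $\alpha z_\xi+s_\xi$ is positive semidefinite and has a null vector $c\ne0$. Let $U$ be the minimizer in $z_\xi(c)$ and $\Psi$ the maximizer in $s_\xi(c)$. Their Euler-Lagrange equations and the null vector equation say that $U-\slp_0\Psi$ is orthogonal to $\YY(\xi)$ and that
\[
 \alpha\dual{\ten\eps(U)}{\eps(W)}_Z+\dual{\tfrac12\Psi-\kappa\gun_0U}W_Q=0\quad\text{for all }W\in\XX(\xi).
\]
Put $\Phi:=\kappa\gun_0U-\frac12\Psi\in\YY(\xi)$. Then $H=\frac12(U-\slp_0\Psi)$. Testing with the periodization $\sum_\ell e^{-i\xi\cdot\ell}W(\cdot+\ell)$ of a compactly supported $W$ gives (i). Periodizing the indicator function of a boundary element gives (ii).
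\end{proof}

\begin{lemma}\label{lem:packet}
Let $f$ be $\xi$-periodic on $\R^{d-1}$ with $\xi\in\Xi$, and let $\chi\in C_c^\infty(\R^{d-1})$. Then
\begin{align*}
 \limsup_{h\to0}\norm{h^{1/2}\chi f(\cdot/h)}{H^{1/2}}&\le C_\xi\norm\chi{L^2}\norm f{H^1(Q)},\\
 \limsup_{h\to0}\norm{h^{-1/2}\chi f(\cdot/h)}{H^{-1/2}}&\le C_\xi\norm\chi{L^2}\norm f{L^2(Q)} .
\end{align*}
If the right-hand side is finite, the sequence tends weakly to zero in the respective space.
\end{lemma}

\begin{proof}
Averaging the periodic functions $|f|^2$ and $|\nabla f|^2$ bounds the limits of $\norm{\chi f(\cdot/h)}{L^2}$ and $h\norm{\chi f(\cdot/h)}{H^1}$. Since $0\notin\xi+\Lambda^*$, we can write $f=\dive k$ with a $\xi$-periodic $k$ and $\norm k{L^2(Q)}\le C_\xi\norm f{L^2(Q)}$. Then
\[
 h^{-1}\chi f(\cdot/h)=\dive\big(\chi k(\cdot/h)\big)-\nabla\chi\cdot k(\cdot/h).
\]
The last term tends to zero weakly in $L^2$ and hence strongly in $H^{-1}$. This bounds the limit of $h^{-1}\norm{\chi f(\cdot/h)}{H^{-1}}$. Now use $\norm\cdot{H^{\pm1/2}}^2\le\norm\cdot{L^2}\norm\cdot{H^{\pm1}}$. The two sequences tend to zero in $L^2$ and in $H^{-1}$, respectively, which gives the weak convergence.
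\end{proof}

\subsection{Proof of Theorem~\ref{thm:interval}}
Take $\xi,U,\Phi,H$ from Lemma~\ref{lem:bloch}. The trace of $U$ and the function $H$ lie in $H^1(Q)$. We identify functions through the chart $\Theta$ and set
\[
 U^h:=h^{1/2}U(\cdot/h),\qquad\Phi^h:=h^{-1/2}\Phi(\cdot/h),\qquad H^h:=h^{1/2}H(\cdot/h).
\]
Let $\chi$ be a real smooth cutoff with $\chi(0)=1$, supported in a ball of small radius $\delta$, and let $N:=\norm\chi{L^2(\R^{d-1})}$. We first let $h\to0$ and then $\delta\to0$. Constants in $O(\cdot)$ terms may depend on $\chi$, but $C$ does not.

\textbf{Step 1} (\emph{Trial function}). In the chart, $U^h$ is $O(h)$ in $L^2$, and $\nabla U^h$ is bounded in $L^2$. Hence $\nabla U^h\rightharpoonup0$. By averaging, the Euclidean norm in the chart satisfies
\[
 \norm{\nabla(\chi U^h)}{L^2}\to|Q|^{-1/2}\norm{\nabla U}{L^2(Z)}\,N,
\]
and this limit is positive. Let $I_h$ denote nodal interpolation. On each element, the second derivatives of an affine function vanish, so
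\begin{align}\label{eq:super}
 \norm{\chi v-I_h(\chi v)}1=O(h)\,\norm v{H^1(\text{chart})}
\end{align}
for continuous piecewise affine $v$. Replacing $\chi$ by its values at the element centers changes $\chi\Phi^h$ by $O(h^{1/2})$ in $L^2(\Gamma)$. Thus $x^h:=(\chi U^h,\chi\Phi^h)$ has distance $o(1)$ from $\HH_h$, and $\liminf\norm{x^h}\HH\ge N/C$. It remains to estimate $b(x^h,(v,\psi))$ for $(v,\psi)\in\HH_h$ of norm at most one.

\textbf{Step 2} (\emph{First equation}). On $\supp\chi$, the matrix $D\Theta$ and the surface element $J$ differ from $I$ and $1$ by at most $C\delta$. Apply Lemma~\ref{lem:packet} with the cutoff $(J-1)\chi$. Up to an error $C\delta N+o(1)$, the number $b(x^h,(v,0))$ equals its flat counterpart
\[
 \alpha\dual{\ten\eps(\chi U^h)}{\eps(v)}_{\R^d_-}-\dual{\Phi^h}{\chi v}_{\R^{d-1}} .
\]
Move $\chi$ from $U^h$ to $v$. This creates one term containing $U^h$, which is $O(h)$. It creates a second term that pairs $\eps(U^h)\rightharpoonup0$ with $v\otimes\nabla\chi$. By Rellich's theorem, that term tends to zero uniformly in $v$. Next, replace $\chi v$ by $I_h(\chi v)$. By~\eqref{eq:super} and the local bound $\norm{\Phi^h}{L^2}=O(h^{-1/2})$, the error is $O(h^{1/2})$. What remains vanishes by Lemma~\ref{lem:bloch}(i) and scaling. Hence $|b(x^h,(v,0))|\le C\delta N+o(1)$.

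\textbf{Step 3} (\emph{Freezing the integral operators}). Let
\[
 e^h:=(\tfrac12-\dlp)(\chi U^h)+\slp(\chi\Phi^h)-\chi H^h .
\]
We claim that for each $\theta>0$,
\begin{align}\label{eq:freeze}
 \limsup_{h\to0}\norm{e^h}{1/2}\le(C\theta+C_\theta\delta)N .
\end{align}
Truncate the Fourier series of the trace of $U$ and of $\Phi$ with errors at most $\theta$ in $H^1(Q)$ and $L^2(Q)$. By Lemma~\ref{lem:packet} and the boundedness of $\slp$ and $\dlp$, the tails contribute at most $C\theta N$.

Consider one of the finitely many remaining frequencies $\zeta\ne0$. Away from $\supp\chi$, the kernels of $\slp$ and $\dlp$ are smooth. These parts are compact, so they contribute $o(1)$ by weak convergence. Near $\supp\chi$, both operators are classical pseudodifferential operators. Applied to $\chi e^{i\zeta\cdot x/h}$, they act as multiplication by their principal symbols at $(x,\zeta/h)$, with a relative error $O(h)$ in $L^2$ and in $H^1$. At $x=0$, these symbols are those of $\slp_0$ and $\dlp_0$. On $\supp\chi$, they differ from them by a relative amount $C\delta$. Lemma~\ref{lem:packet} now gives~\eqref{eq:freeze}.

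\textbf{Step 4} (\emph{Second equation}). On each boundary element, $\psi$ is constant, $H^h$ has mean zero, and $J\chi$ varies by $O(h)$. Testing $\psi$ with element bubbles gives the local inverse estimate $\norm\psi{L^2}\le Ch^{-1/2}\norm\psi{-1/2}$ on the elements that meet $\supp\chi$. Therefore
\[
 |\dual\psi{\chi H^h}_\Gamma|=O(h)\cdot O(h^{-1/2})\cdot O(h^{1/2})=O(h).
\]
Together with~\eqref{eq:freeze}, this bounds $b(x^h,(0,\psi))$.

Altogether, $\limsup_{h\to0}\beta_h(\alpha\ten)\le C\theta+C_\theta\delta$. Let $\delta\to0$ and then $\theta\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
Let $\Lambda=\Z$. Denote by $z^{\rm ex}_\xi(c)$ the infimum of the energy over all $\xi$-periodic $H^1$ extensions of $c\varphi_\xi$.

\textbf{Step 1} (\emph{Exact interior energy}). Take $c=(1,-i)/\sqrt2$, so that $\widehat\gun(\zeta)c=\zeta c$. The Fourier coefficient of $\varphi_\xi$ at $\zeta\in\xi+2\pi\Z$ is $4\sin^2(\xi/2)/\zeta^2$. Put
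\[
 q:=16\sin^4(\xi/2)\sum_{\zeta\in\xi+2\pi\Z}|\zeta|^{-3},\qquad g:=\sin\xi,\qquad\tau(\xi):=g/q .
\]
For $d=2$, we have $\Pi=I$, and~\eqref{eq:Si} is the exact symbol of the half-plane. Moreover, $\YY(\xi)=\C^2\varphi_\xi'$ and $\dual{\slp_0\varphi_\xi'}{\varphi_\xi'}_Q=q/(2m)$. Hence
\begin{align}\label{eq:explicit}
 z_\xi^{\rm ex}(c)=m_iq+\kappa_ig,\qquad s_\xi(c)=m\,g^2/q-\kappa g .
\end{align}
The function $\tau$ is continuous on $(0,\pi]$, with $\tau(\pi)=0$ and $\tau(\xi)\to1$ as $\xi\to0$. Choose $\xi$ with $\tau(\xi)=\tau_*$. Then
\[
 \frac{-s_\xi(c)}{z^{\rm ex}_\xi(c)}=\frac{m\,(r\tau_*-\tau_*^2)}{m_i\,(1+r_i\tau_*)}=\alpha_* .
\]

\textbf{Step 2} (\emph{Approximation of the interior energy}). Define a lattice mesh $\TT_k$ as follows. Below $x_2=-1/k$, use squares of side $1/k$ cut by parallel diagonals. In each rectangle $[\ell,\ell+1]\times[-1/k,0]$, join the upper left corner to all grid points on the lower side. We claim that, for any $\ten$, $\xi$, and $c$, the value $z_\xi(c)$ on $\TT_k$ tends to $z_\xi^{\rm ex}(c)$ as $k\to\infty$.

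Indeed, let $\rho$ be a smooth cutoff with $\rho=1$ near $0$. Every extension differs from $c\varphi_\xi(x_1)\rho(x_2)$ by a function with zero trace. That function can be approximated in $H^1(Z)$ by smooth $\xi$-periodic ones that vanish for small and for large $|x_2|$. The resulting extensions are smooth between the lines $x_1\in\Z$ and equal $c\varphi_\xi(x_1)$ near $x_2=0$. For large $k$, their nodal interpolants are exact in the top strip, and they converge in $H^1(Z)$. This proves the claim.

\textbf{Step 3} (\emph{Conclusion}). By Steps 1 and 2, we can fix $k$ with $\alpha_0(\TT_k,\ten_i)>\alpha$. In a chart $\Theta$, fill a small square of side $\ell_0$ adjacent to $\Gamma$ with $h\TT_k$, where $h=\ell_0/j$ and $j=1,2,\dots$. Take a coarse triangulation of the rest of $\Omega$ that has the three inner sides of the square as edges. Subdivide each of its triangles regularly, with $jk$ parts per edge. These meshes are conforming, shape-regular, and quasi-uniform, with constants independent of $j$. The spaces are modelled on $\TT_k$, so Theorem~\ref{thm:interval} applies.\qed

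\begin{remark}
The meshes of Theorem~\ref{thm:sharp} depend on $\alpha$. For a familiar mesh, consider unit squares cut by parallel diagonals, and let $\ten$ be the exterior tensor with $\nu=0.3$. Then $m=14\mu/9$ and $\kappa=4\mu/9$. Take $\xi\in(\pi/2,\pi)$ with $g=0.15$. Then $q\ge32\sin^4(\xi/2)/\pi^3>1$, and~\eqref{eq:explicit} gives $-s_\xi(c)\ge0.0316\,\mu$. For the extension $U$ that vanishes at all interior nodes, \eqref{eq:null} gives
\[
 z_\xi(c)\le\mu\norm{\nabla U}{L^2(Z)}^2+(\lambda+\mu)\norm{\dive U}{L^2(Z)}^2+\mu g\le(3+2.5\cdot1.575+0.15)\,\mu<7.1\,\mu .
\]
On this mesh, every stiffness ratio below $1/225$ is therefore unstable.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:hencky}}
\textbf{Step 1} (\emph{The law}). For $0<\theta<1$, choose a smooth function $\sigma$ with $\sigma(0)=0$ and $\theta\mu\le\sigma'\le\mu$, such that $\sigma'(1)=\theta\mu$ and $\sigma'(t)=\mu$ for $|t-1|\ge\delta/2$. Put $\widetilde\mu(t^2):=\sigma(t)/t$. Then $(1-\delta)\mu\le\widetilde\mu\le\mu$. The derivative of $\mon$ is symmetric with eigenvalues $2K$, $2\widetilde\mu$, and $2\sigma'$. So $\mon$ is strongly monotone and Lipschitz continuous.

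Let the $x_1$-axis be parallel to an edge of $\Omega$, and let $\eps_0:=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. The tangent tensor $\ten:=D\mon(\eps_0)$ satisfies
\[
 \ten\eps:\eps=K(\eps_{11}+\eps_{22})^2+\widetilde\mu(1)(\eps_{11}-\eps_{22})^2+4\theta\mu\,\eps_{12}^2 .
\]
By Lemma~\ref{lem:bloch}, we can fix $\xi$ and $c$ with $s_\xi(c)<0$. This number depends neither on $\ten$ nor on the interior of the mesh. The extension
\[
 U=\varphi_\xi(x_1)\big(c_1\rho(x_2/t),\ c_2\rho(tx_2)\big)
\]
satisfies $\norm{\eps_{11}(U)}{L^2(Z)}^2+\norm{\eps_{22}(U)}{L^2(Z)}^2=O(t)$. Choosing first $t$ and then $\theta$ small, we get $z_\xi^{\rm ex}(c)<-s_\xi(c)$. Steps 2 and 3 of Section~\ref{sec:sharp} now provide meshes with $\alpha_0(\TT_k,\ten)>1$, and hence with $\beta_h(\ten)\to0$.

\textbf{Step 2} (\emph{Linearization}). Fix $h$ and $C$, and suppose that for all data some Galerkin solution satisfies~\eqref{eq:cea}. Let $x_0\in\HH_h$ be the pair of the linear displacement with strain $\eps_0$ and zero traction. Let $y=(v,\psi)\in\HH$ with smooth $v$. Since $\frac12-\dlp$ is invertible, $x_0+ty$ is the exact solution for suitable data. The corresponding Galerkin solutions $x_h^t$ satisfy $\norm{x_h^t-x_0}\HH\le(C+1)\,t\norm y\HH$.

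Along a subsequence $t\to0$, the quotients $(x_h^t-x_0)/t$ converge to some $y_h\in\HH_h$. Let $b'$ denote the form $b$ for the linear law $\ten$. The identity $b(x_h^t,\cdot)=b(x_0+ty,\cdot)$ on $\HH_h$ yields
\[
 b'(y_h,\cdot)=b'(y,\cdot)\ \text{ on }\HH_h,\qquad\norm{y_h}\HH\le(C+1)\norm y\HH .
\]
By density and finite dimension, such a $y_h$ exists for every $y\in\HH$. Since the continuous linear problem is well-posed, we conclude $\beta_h(\ten)\ge c/(C+1)$ with $c>0$ independent of $h$. This is false for small $h$.\qed

\begin{remark}
Part (iii) of the remark that closes Section~4 of the first preprint version of~\cite{ffkp} proposes a criterion for Hencky laws in terms of $K$ and the secant modulus $\widetilde\mu$ alone. For $\lambda>0$ and $\delta=1/2$, the law of Theorem~\ref{thm:hencky} meets that criterion. A condition on the tangent modulus is therefore needed.
\end{remark}

\section{Instability on arbitrary meshes}\label{sec:all}

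In this section, $d=2$ and $\Gamma$ is smooth. We consider the standard spaces of any fixed degree $p\ge1$ on any shape-regular sequence of meshes with $h\to0$. The meshes may be locally refined. Let $N_h$ be the number of boundary elements.

\subsection{Main results}

\begin{theorem}\label{thm:allmeshes}
For every elasticity tensor $\ten$, there is an $\alpha>0$ with
\[
 \liminf_{h\to0}\beta_h(\alpha\ten)=0 .
\]
This $\alpha$ is bounded below by a positive constant that depends only on $\Omega$, $p$, the shape regularity, $\lambda$, $\mu$, and $\ten$.
\end{theorem}

\begin{theorem}\label{thm:spurious}
Let $\Omega$ be a disk, and let the meshes and spaces be invariant under rotation by $\pi/2$. There are $c>0$ and $0<\mu_0<\mu$ with the following property. Let $\mon$ be a Hencky law~\eqref{eq:hencky} with $K\le\mu_0$ and a smooth nondecreasing $\widetilde\mu$ that equals $\mu_0$ near $0$ and $\mu$ for large arguments. Then, for all sufficiently small $h$, the Galerkin problem with zero data has at least $cN_h$ distinct solutions.
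\end{theorem}

These laws are strongly monotone and Lipschitz continuous, so the continuous problem has only the zero solution.

\subsection{Auxiliary results}
We identify $u=(u_1,u_2)$ with $u_1+iu_2$. With the counterclockwise arc length derivative, $\gun u=iu'$ and $\dual{\gun u}u_\Gamma=-\im\int_\Gamma u'\overline u$. A \emph{chain} is a set of $M$ consecutive boundary elements.

\begin{lemma}\label{lem:negative}
There are $M\in\mathbb N$ and $c_0>0$, independent of $h$, with the following property. Each chain carries a nonzero function $w\in\XX_h$, whose trace is supported in the chain, such that every complex linear combination $u$ of the functions of non-overlapping chains satisfies
\[
 \dual{\stp_h^0u}u_\Gamma\le-c_0\norm u1^2 .
\]
\end{lemma}

\begin{proof}
Let $0<\eta\le1$, let $M\ge\pi/\eta$, and put $z_j:=e^{i\eta j}\sin(\pi j/M)$ for $0\le j\le M$. With $|z|^2:=\sum_j|z_j|^2$, we have
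\begin{align}\label{eq:z}
\begin{split}
 \sum_j\im(\overline{z_j}z_{j+1})&=\sin\eta\,\cos(\pi/M)\,|z|^2\ge\tfrac13\eta|z|^2,\\
 \sum_j|z_{j+1}-z_j|^2&=2\big(1-\cos\eta\,\cos(\pi/M)\big)|z|^2\le2\eta^2|z|^2 .
\end{split}
\end{align}
Identify the elements $E_0,\dots,E_{M-1}$ of the chain with $[-1,1]$, and let $L_k$ be the Legendre polynomials. Define
\[
 w|_{E_j}:=\tfrac12(-1)^{p(j+1)}\big((z_{j+1}-z_j)L_{p-1}+(z_{j+1}+z_j)L_p\big).
\]
The value at the $j$-th node is $(-1)^{pj}z_j$ from both sides, and $z_0=z_M=0$. We extend $w$ by zero at all other Lagrange nodes.

From $\int L_p'L_{p-1}=2$ and $\int L_{p-1}'L_p=0$, we obtain
\[
 -\im\int_{E_j}w'\overline w=\im(\overline{z_j}z_{j+1}).
\]
For $\psi\in\YY_h$, orthogonality to $L_p$ gives
\[
 \Big|\int_{E_j}\psi\overline w\Big|\le|z_{j+1}-z_j|\,|E_j|^{1/2}\norm\psi{L^2(E_j)} .
\]
We also use the inverse estimate $\sum_E|E|\,\norm\psi{L^2(E)}^2\le C\norm\psi{-1/2}^2$ from~\cite{ghs05} and the ellipticity of $\slp$.

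Now let $u=\sum_kt_kw^k$ for non-overlapping chains, and put $T:=|z|^2\sum_k|t_k|^2$. Each boundary element belongs to at most one chain. Therefore~\eqref{eq:S0} and~\eqref{eq:z} give
\[
 \dual{\stp_h^0u}u_\Gamma\le\big(C\eta^2-\tfrac13\kappa\eta\big)T,
\]
where $C$ is independent of $\eta$, $M$, and $h$. Scaling and shape regularity give $\norm u1^2\le CT$. Fix $\eta$ small, and then fix $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:allmeshes}}
Equip $H^1(\Omega)$ with the equivalent inner product $\dual{\ten\eps(u)}{\eps(v)}_\Omega+\dual uv_\Omega$. The form $\dual{\stp_h^0u}v_\Gamma$ defines self-adjoint operators on $\XX_h$, with norms at most some $C_0$. By Lemma~\ref{lem:negative} and the min-max principle, they have at least $\lfloor N_h/M\rfloor$ eigenvalues in a fixed interval $[-C_0,-\alpha_1]$ with $\alpha_1>0$.

Since $N_h\to\infty$, repeated bisection gives nested intervals $I_k$ that shrink to a point $-\alpha\le-\alpha_1$, such that the number of eigenvalues in each $I_k$ is unbounded as $h\to0$. Choose $h_k\to0$ such that $I_k$ contains more than $k$ eigenvalues. In the span of the corresponding eigenvectors, choose a unit vector $w_k$ that is orthogonal to the first $k$ members of a fixed orthonormal basis of $H^1(\Omega)$. Then $w_k\rightharpoonup0$, and the functionals
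\[
 v\mapsto\alpha\dual{\ten\eps(w_k)}{\eps(v)}_\Omega+\alpha\dual{w_k}v_\Omega+\dual{\stp_{h_k}^0w_k}v_\Gamma
\]
on $\XX_{h_k}$ tend to zero in norm. By Rellich's theorem, we may drop the $L^2$ term. By~\eqref{eq:weaklynull}, we may replace $\stp^0_{h_k}$ by $\stp_{h_k}$. Hence the pairs $(w_k,-\stp_{h_k}w_k)\in\HH_{h_k}$ have norms bounded below and residuals tending to zero. This shows $\beta_{h_k}(\alpha\ten)\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:spurious}}
Let the disk be centered at $0$. Let $\XX_h^\circ$ be the real subspace of all $u\in\XX_h$ with $u(ix)=-iu(x)$. It is the fixed space of the map $u\mapsto iu(i\,\cdot)$, which has order four.

\textbf{Step 1} (\emph{Variational structure}). On the circle, $(x-y)\cdot n_y/|x-y|^2$ is constant. The projection onto the direction of $x-y$ maps $u$ to $\frac12(u-xy\overline u/|x|^2)$. By~\eqref{eq:kernel}, the function $\rem u$ thus depends only on $\int_\Gamma u$ and $\int_\Gamma y\,\overline{u(y)}$. Both integrals vanish on $\XX_h^\circ$. Since $\gun\XX_h\subseteq\YY_h$, formula~\eqref{eq:difference} gives $\stp_hu=\stp_h^0u$ for $u\in\XX_h^\circ$. Define
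\[
 \mathcal J(u):=\int_\Omega W(\eps(u))\,dx+\tfrac12\dual{\stp_h^0u}u_\Gamma,\qquad
 W(\eps):=\tfrac K2(\tr\eps)^2+\int_0^{|\eps^D|^2}\widetilde\mu(t)\,dt .
\]
The functional $\mathcal J$ is even and rotation invariant, so it is invariant under $u\mapsto iu(i\,\cdot)$. Averaging test functions over this group shows that critical points of $\mathcal J|_{\XX_h^\circ}$ are critical points on $\XX_h$. They therefore solve~\eqref{eq:schur} with zero data.

\textbf{Step 2} (\emph{Coercivity}). Let $\ten_i$ have the Lam\'e constants $\mu_i=\mu$ and $\lambda_i=K-\mu$. Then $W(\eps)\ge\frac12\ten_i\eps:\eps-C$. Since $m/m_i<2$ and $\tau_*<1/2$, we have $\alpha_*<1$. By Lemma~\ref{lem:coercive} with $\alpha=1$, the functional $\mathcal J$ is coercive on $\XX_h^\circ$ for small $h$.

\textbf{Step 3} (\emph{Multiplicity}). Choose $k:=\lfloor N_h/(4M)\rfloor$ non-overlapping chains in one quarter of the boundary mesh, together with their rotated copies. Lemma~\ref{lem:negative} provides a subspace of $\XX_h^\circ$ of dimension at least $k$ on which $\dual{\stp_h^0u}u_\Gamma\le-c_0\norm u1^2$. For small strains, $W(\eps)\le\mu_0|\eps|^2$. If $2\mu_0<c_0$, then $\mathcal J$ is negative on a small sphere in this subspace.

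Clark's theorem~\cite{clark} states the following. An even, coercive $C^1$ function on a finite-dimensional space that vanishes at $0$ and is negative on a sphere about $0$ in a $k$-dimensional subspace has at least $k$ pairs of nonzero critical points. This completes the proof.\qed

\appendix
\section{Proof of Lemma~\ref{lem:split}}

Let $G$ be the fundamental solution of $-\Delta$, so that $\nabla G=-z/(\omega_d|z|^d)$. The Kelvin matrix applied to a vector $c$ is
\[
 u(z)=A\,G(z)c+B\,\frac{z(z\cdot c)}{\omega_d|z|^d},\qquad A=\frac1m,\quad B=\frac{\lambda+\mu}{2\mu(\lambda+2\mu)} .
\]
The traction minus $\kappa\gun u$ is the pseudo-stress
\[
 \mu\,\partial_nu+(\mu-\kappa)(\nabla u)^Tn+(\lambda+\kappa)\,n\dive u .
\]
Multiplied by $\omega_d|z|^d$, it equals
\begin{align*}
 &\big[\mu B-(\mu-\kappa)A\big]z(n\cdot c)+\big[(2\mu-\kappa)B+(\lambda+\kappa)(B-A)\big]n(z\cdot c)\\
 &\qquad+(z\cdot n)\Big(\big[(\mu-\kappa)B-\mu A\big]c-d(2\mu-\kappa)B\,\frac{z(z\cdot c)}{|z|^2}\Big).
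\end{align*}
For $\kappa=2\mu^2/(\lambda+3\mu)$, the first two brackets vanish. Moreover,
\[
 (\mu-\kappa)B-\mu A=-\frac{2\mu}{\lambda+3\mu},\qquad(2\mu-\kappa)B=\frac{\lambda+\mu}{\lambda+3\mu}.
\]
Setting $z=x-y$ and differentiating in $y$ reverses the sign and gives~\eqref{eq:kernel}. Since $\gun$ is symmetric, the double-layer potential of $v$ is the potential with kernel~\eqref{eq:kernel} plus $\kappa$ times the simple-layer potential of $\gun v$. Taking the mean of the two traces yields $\dlp=\rem+\kappa\slp\gun$.

Where $\Gamma$ is smooth, $(x-y)\cdot n_y=O(|x-y|^2)$, so $\rem$ has order $-1$; see~\cite{hw} for the pseudodifferential calculus of such kernels. The symbol of $\gun$ follows from its definition. The Fourier transform of the Kelvin matrix is
\[
 \frac1{\mu|k|^2}\Big(I-\frac{\lambda+\mu}{\lambda+2\mu}\frac{k\otimes k}{|k|^2}\Big).
\]
Put $k=\zeta+tn$ and integrate with respect to $dt/(2\pi)$. The integrals of $|k|^{-2}$ and $k\otimes k/|k|^4$ are $1/(2|\zeta|)$ and $\Pi/(4|\zeta|)$. This gives $\widehat\slp$ in~\eqref{eq:symbols}.\qed

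\end{document}
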